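\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\oX}{\overline{X}}
\newcommand{\uY}{\underline{Y}}

\begin{document}

\title{Parisian ruin for a surplus switching between two arbitrary L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a surplus that follows a L\'evy process $X$ while it is negative and a L\'evy process $Y$ while it is positive. The two processes may have unrelated characteristics and jumps of both signs; only driftless compound Poisson processes are excluded. We prove that the surplus exists, that its law is unique except in one explicit case, and that it is an explicit function of the paths of $X$ and $Y$. It follows that the time of cumulative Parisian ruin with delay $r$ is distributed as $r$ plus the classical ruin time of $Y$, with the initial capital increased by an independent copy of $\sup_{s\le r}X_s$. We also find the law of the surplus and, when $X$ has no upward jumps, the law of the time of Parisian ruin with a fixed delay. The refracted L\'evy process is the case $Y_t=X_t-\delta t$.
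\end{abstract}

\maketitle

\section{Introduction}

Under a Parisian rule, an insurer whose surplus becomes negative is given time to recover. With a \emph{fixed delay} $r$, it is liquidated when a single spell below zero lasts longer than $r$. With a \emph{cumulative delay} \cite{GR}, it is liquidated when the total length of these spells exceeds $r$.

A grace period is useful because the company can act during it. Lkabous, Czarna and Renaud \cite{LCR} allowed one action, a premium surcharge $\delta$, and extended the formula of \cite{LCP} as follows.

\begin{theorem}[\cite{LCR}]\label{T:LCR}
Let $X$ be a spectrally negative L\'evy process. If the surplus follows $X$ below zero and $X_t-\delta t$ above zero, both with non-monotone paths, then the time $\kappa_r$ of Parisian ruin with fixed delay $r$ satisfies
\begin{equation}\label{E:LCR}
\p_x(\kappa_r<\infty)=1-(\e[X_1]-\delta)_+\frac{\int_0^\infty w(x;-z)\,z\,\p(X_r\in\md z)}{\int_0^\infty z\,\p(X_r\in\md z)-\delta r},
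\end{equation}
where $w$ is the scale function of the refracted process.
\end{theorem}

A company in distress may also buy reinsurance, close business lines or sell risky assets. These actions change the jumps and the volatility as well as the drift. The resulting model is
\begin{equation}\label{E:SDE}
\md U_t=\ind_{\{U_{t-}<0\}}\,\md X_t+\ind_{\{U_{t-}\ge0\}}\,\md Y_t,\qquad U_0=x,
\end{equation}
where $X$ and $Y$ are any two L\'evy processes. Since $U$ may cross zero infinitely often in a bounded time interval, it is not clear that \eqref{E:SDE} defines a process.

Existing work covers particular pairs. When $X$ is spectrally negative and only the drift changes, existence, uniqueness and exit identities are due to Kyprianou and Loeffen \cite{KL}; see \cite{CPRY} for monotone drifts and \cite{KPP,Ren,LLL} for the time spent below the threshold. Two-sided jumps with rational transforms are treated in \cite{ZW}, and a threshold model with phase-type jumps in \cite{BMRS}. Noba and Yano \cite{NY} joined two different spectrally negative processes by excursion theory. Imkeller and Willrich \cite{IW} proved existence for martingale problems whose characteristics change at a threshold. The uniqueness theorem of Bass \cite{Bass} needs continuous characteristics. We know of no uniqueness theorem or ruin formula for a general pair. In discrete time, where the process is defined by recursion, the model is Kemperman's oscillating random walk \cite{Kem}.

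Our main contribution is to solve the model for a general pair. We determine exactly when its law is unique and when \eqref{E:SDE} has a solution, and we write the solution explicitly. If $A_t$ is the time spent in the distress regime up to $t$, one consequence is
\begin{equation}\label{E:intro}
\p_x(A_t>r)=\p\Big(x+\sup_{u\le r}X_u+\inf_{s\le t-r}Y_s<0\Big),\qquad 0\le r<t,
\end{equation}
with $X$ and $Y$ independent on the right. This is the finite-horizon probability of cumulative Parisian ruin. When the two regimes coincide, it is Dassios' identity for quantiles \cite{Das}. We also show that \eqref{E:LCR} keeps its form when $Y$ is arbitrary.

The method is to give each regime its own clock, and to run the regime whose record is behind. This rule is the index strategy of continuous-time bandit theory, due to Mandelbaum \cite{Man} and, for L\'evy arms, to Kaspi and Mandelbaum \cite{KM}. What we show is that every solution of \eqref{E:SDE} must follow this rule, and that Parisian ruin can be read from it.

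Section 2 defines the model and recalls some fluctuation theory. The results are stated in Section 3, illustrated in Section 4 and proved in Section 5. The Appendix contains an identity for scale functions.

\section{The model and background material}

\subsection{L\'evy processes and their extrema}

Let $X$ and $Y$ be real L\'evy processes started at $0$, with $\e[\me^{\mi\xi X_t}]=\me^{-t\Psi_X(\xi)}$ and $\e[\me^{\mi\xi Y_t}]=\me^{-t\Psi_Y(\xi)}$. Our only standing assumption is that \emph{neither is a driftless compound Poisson process} (the zero process included). Cram\'er--Lundberg processes are thus allowed. Except as drivers of \eqref{E:SDE}, $X$ and $Y$ are taken to be independent.

Overlines and underlines denote running suprema and infima. We write $\ee_q$ for an exponential time of rate $q$, independent of everything else. The classical ruin time of $Y$ with capital $z\in\reals$, and its deficit, are
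$$
\nu_z=\inf\{s\ge0: z+Y_s<0\},\qquad D_z=-(z+Y_{\nu_z}).
$$

The following facts can be found in \cite[Chapter VI]{Ber} and \cite[Chapters 6 and 7]{Kyp}. By the Wiener--Hopf factorization, $\oX_{\ee_q}$ and $X_{\ee_q}-\oX_{\ee_q}$ are independent, and the latter is distributed as $\underline X_{\ee_q}$. Moreover, $\oX_{\ee_q}$ is infinitely divisible, with no drift and with L\'evy measure
\begin{equation}\label{E:WH}
\int_0^\infty t^{-1}\me^{-qt}\,\p(X_t\in\md y)\,\md t,\qquad y>0 .
\end{equation}

Let $(T,H)$ be the descending ladder process of $Y$. It is a bivariate subordinator, possibly killed, with $H_u=-Y_{T_u}=-\uY_{T_u}$ and $H_{u-}=-\uY_{T_u-}$. Denote its drift by $(a',a)$ and its L\'evy measure by $\widehat\Pi$. Its Laplace exponent can be written as
\begin{equation}\label{E:ladder}
\Lambda(q,\theta)=k_q+a\theta+\int_0^\infty(1-\me^{-\theta y})\Upsilon_q(\md y),\qquad \Upsilon_q(\md y)=\int_{[0,\infty)}\me^{-qt}\,\widehat\Pi(\md t,\md y),
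\end{equation}
where $k_q=\Lambda(q,0)$. If $V(x)=\int_0^\infty\p(H_u\le x)\,\md u$, then $\p(\nu_x=\infty)=k_0V(x)$. For every $z>0$, the probability $\p(\nu_z<\infty,D_z=0)$ is positive if and only if $a>0$. In that case $Y$ is said to creep downward.

Two kinds of pairs need attention. We call $(X,Y)$
\begin{itemize}
\item \emph{repelling} if $0$ is irregular for $(0,\infty)$ for $X$ and irregular for $(-\infty,0)$ for $Y$;
\item \emph{sticky} if $0$ is irregular for $(-\infty,0)$ for $X$ and $Y$ creeps downward.
\end{itemize}
Neither can occur when $X$ has paths of unbounded variation.

\subsection{Switching L\'evy processes}

Equation \eqref{E:SDE} assigns the level $0$ to the regime $Y$. We use a definition that imposes no such convention. A \emph{pair of clocks} consists of nondecreasing functions $A,B\ge0$ with $A_t+B_t=t$; they are automatically Lipschitz. A \emph{switching process} started at $x$ is a process $U=x+J+K$ on some filtered probability space such that:
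\begin{enumerate}
\item[(S1)] $J$ and $K$ are adapted, c\`adl\`ag and null at $0$, and $(A,B)$ is an adapted pair of clocks;
\item[(S2)] $\exp\big(\mi\xi J_t+\mi\zeta K_t+A_t\Psi_X(\xi)+B_t\Psi_Y(\zeta)\big)$ is a martingale for all $\xi,\zeta\in\reals$;
\item[(S3)] $\int_0^\infty\ind_{\{U_t>0\}}\,\md A_t=0$ and $\int_0^\infty\ind_{\{U_t<0\}}\,\md B_t=0$.
\end{enumerate}
Thus $A$ and $B$ measure the time spent in each regime, and $J$ and $K$ are the gains made there. Passing to the usual augmentation of the filtration does not affect these conditions.

Every weak solution of \eqref{E:SDE} is a switching process, whatever the joint law of the driving L\'evy process $(X,Y)$. So is every c\`adl\`ag solution of the martingale problem for
\begin{equation}\label{E:MP}
\ind_{(-\infty,0)}\mathcal L_X+\ind_{[0,\infty)}\mathcal L_Y\qquad\text{on } C_b^2(\reals),
\end{equation}
where $\mathcal L_X$ and $\mathcal L_Y$ are the generators. In both cases take $A_t=\int_0^t\ind_{\{U_s<0\}}\md s$ and $J_t=\int_0^t\ind_{\{U_{s-}<0\}}\md U_s$. Then (S2) is the usual description of the semimartingale characteristics of $(J,K)$; see \cite[Section II.2d]{JS}.

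\subsection{Parisian ruin and scale functions}

The times of cumulative and of fixed-delay Parisian ruin are
$$
\rho_r=\inf\{t\ge0:A_t>r\},\qquad \kappa_r=\inf\{t>0:t-g_t>r\},
$$
where $g_t=\sup\{s\le t:U_s\ge0\}$ and $\sup\emptyset=0$. We will see that $A_t$ equals the time spent below zero unless the pair is sticky. The law of the surplus started at $x$ is denoted by $\p_x$.

For $\kappa_r$ only, we will assume that $X$ is spectrally negative with non-monotone paths. Let $\psi$ be its Laplace exponent and $\Phi$ the right inverse of $\psi$. Its scale function $W^{(p)}$ vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi-p)$; we write $W=W^{(0)}$. The passage times $\tau_y=\inf\{t\ge0:X_t>y\}$ form a subordinator with exponent
$$
\Phi(\theta)=W(0)\theta+\int_{(0,\infty]}(1-\me^{-\theta t})\,m(\md t),
$$
where killing is counted as a jump of infinite size. Put $\mu_r(\md z)=\frac zr\p(X_r\in\md z)$ for $z>0$. It is shown in \cite{LCP} and \cite[Section 5.1]{LCR} that
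\begin{equation}\label{E:h}
h_p(y):=\e\big[\me^{-p\tau_y};\tau_y\le r\big]=\me^{-pr}\int_0^\infty W^{(p)}(z-y)\,\mu_r(\md z),\qquad y,p\ge0 .
\end{equation}

\section{Main results}

We will refer to the condition
\begin{equation}\tag{N}\label{N}
x\neq0\quad\text{or}\quad (X,Y)\text{ is not repelling.}
\end{equation}

\begin{theorem}\label{T:main}
\textup{(i)} Assume \eqref{N}. Almost surely, there is exactly one pair of clocks for which
\begin{equation}\label{E:U}
U_t=x+X_{A_t}+Y_{B_t}
\end{equation}
satisfies \textup{(S3)}. It is given by
\begin{equation}\label{E:A}
A_t=\mathrm{Leb}\big\{r\in[0,t]:\ x+\oX_r+\uY_{t-r}<0\big\},\qquad B_t=t-A_t .
\end{equation}
The process \eqref{E:U} is a switching process, and $(U,A)$ has this same law for every switching process started at $x$.

\textup{(ii)} If \eqref{N} fails, there are two switching processes started at $x$ with different laws.
\end{theorem}

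From now on $U$ is the process \eqref{E:U}. The next result reduces cumulative Parisian ruin to classical ruin.

\begin{theorem}\label{T:cum}
Assume \eqref{N}. Almost surely, for all $r\ge0$,
\begin{equation}\label{E:rho}
\rho_r=r+\nu_{x+\oX_r},\qquad U_{\rho_r}=X_r-\oX_r-D_{x+\oX_r}\quad\text{on }\{\rho_r<\infty\}.
\end{equation}
In particular, for $0\le r<t\le\infty$,
\begin{equation}\label{E:cum}
\p_x(\rho_r<t)=\p\big(x+\oX_r+\uY_{t-r}<0\big).
\end{equation}
\end{theorem}

Apart from postponing liquidation by $r$, a cumulative grace period is therefore worth exactly $\oX_r$ units of extra capital. In particular, $\p_x(\rho_r<t)$ depends on the recovery plan only through the law of $\oX_r$.

We turn to the fixed delay. For $z>0$ and $p,q\ge0$, define
$$
\Theta_{p,q}(z)=k_qW^{(p)}(z)+aW^{(p)\prime}(z)+\int_0^\infty\big(W^{(p)}(z)-W^{(p)}(z-y)\big)\Upsilon_q(\md y).
$$
Write $\Theta=\Theta_{0,0}$, and set
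\begin{equation}\label{E:w}
w(x;-z)=\e\big[W(z-D_x);\nu_x<\infty\big]+V(x)\Theta(z).
\end{equation}

\begin{theorem}\label{T:fixed}
Let $X$ be spectrally negative with non-monotone paths, and let $Y$ be arbitrary. If $a>0$, assume also that $X$ has unbounded variation or a L\'evy measure without atoms. For $x\in\reals$ and $r>0$,
\begin{equation}\label{E:fixed}
\p_x(\kappa_r<\infty)=1-k_0\,\frac{\int_0^\infty w(x;-z)\,z\,\p(X_r\in\md z)}{\int_0^\infty \Theta(z)\,z\,\p(X_r\in\md z)} .
\end{equation}
More generally, for $q\ge0$,
\begin{multline}\label{E:LT}
\e_x\big[\me^{-q(\kappa_r-r)};\kappa_r<\infty\big]\\
=\e\Big[\me^{-q\nu_x}\Big(1-\int_0^\infty\big(W(z-D_x)-C_qW^{(q)}(z-D_x)\big)\mu_r(\md z)\Big);\nu_x<\infty\Big],
\end{multline}
where
\begin{equation}\label{E:C}
C_q=\e_0\big[\me^{-q\kappa_r};\kappa_r<\infty\big]=\frac{\int\Theta_{0,q}\,\md\mu_r-k_q}{\int\Theta_{q,q}\,\md\mu_r}.
\end{equation}
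\end{theorem}

The extra assumption for $a>0$ is the usual one ensuring that $W^{(p)}\in C^1(0,\infty)$. Condition \eqref{N} holds automatically here, since $0$ is regular for $(0,\infty)$ for $X$.

\subsection{Other results}

We return to a general pair. The joint law of the surplus and of the time in distress is given by a Wiener--Hopf formula, a continuous-time counterpart of those in \cite{Kem}.

\begin{theorem}\label{T:WH}
Assume \eqref{N} and let $p,q>0$. Let $\varphi^X_+$, $\varphi^X_-$, $\varphi^Y_+$ and $\varphi^Y_-$ be the characteristic functions of $\oX_{\ee_p}$, $\underline X_{\ee_p}$, $\overline Y_{\ee_q}$ and $\uY_{\ee_q}$. With $N=x+\oX_{\ee_p}+\uY_{\ee_q}$, where the two terms are independent,
$$
\int_0^\infty\e_x\big[\me^{-pA_t-qB_t+\mi\xi U_t}\big]\md t
=\frac{\varphi^X_-(\xi)}{p\,\varphi^Y_-(\xi)}\,\e\big[\me^{\mi\xi N};N<0\big]
+\frac{\varphi^Y_+(\xi)}{q\,\varphi^X_+(\xi)}\,\e\big[\me^{\mi\xi N};N>0\big].
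$$
\end{theorem}

\begin{corollary}\label{C:SDE}
Assume \eqref{N}. Uniqueness in law holds for the martingale problem \eqref{E:MP}. It also holds for \eqref{E:SDE}, whatever the joint law of the driving L\'evy process $(X,Y)$. Each of the two problems has a (weak) solution if and only if the pair is not sticky. In that case $A_t=\int_0^t\ind_{\{U_s<0\}}\md s$.
\end{corollary}

\begin{remark}
For a sticky pair, the switching process still exists, but it uses the regime $X$ for a positive amount of time at level $0$, which \eqref{E:SDE} forbids. We do not claim that the solution of \eqref{E:SDE} is strong. The pathwise uniqueness in Theorem~\ref{T:main} concerns equation \eqref{E:U}.
\end{remark}

\section{Examples}

\subsection{Refracted L\'evy processes}

Let $X$ be spectrally negative and $Y_t=X_t-\delta t$, with $\e[X_1]>\delta\ge0$. We may take $\Lambda(0,\theta)=\psi(\theta)/\theta-\delta$. Then $k_0=\e[X_1]-\delta$, $V$ is the scale function of $Y$, and $aW(0)=0$. The Laplace transform of $\Theta$ is $\Lambda(0,\theta)/\psi(\theta)$, so $\Theta=1-\delta W$. By \cite[Section 5.1]{LCR}, \eqref{E:w} is then the scale function in Theorem~\ref{T:LCR}. Since $\int W\md\mu_r=1$, formula \eqref{E:fixed} becomes \eqref{E:LCR}.

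If $X$ has bounded variation and drift $c>0$, the pair is sticky when $\delta>c$. So \eqref{E:SDE} has no solution in that case, which explains the restriction on $\delta$ in \cite{KL,LCR}.

\subsection{Cram\'er--Lundberg business with any recovery plan}

Let $Y$ have premium rate $c$, claim rate $\eta$ and exponential claims of mean $1/\alpha$, with $R=\alpha-\eta/c>0$. For $x\ge0$ and any $X$, \eqref{E:cum} gives
$$
\p_x(\rho_r<\infty)=\frac{\eta}{\alpha c}\,\me^{-Rx}\,\e\big[\me^{-R\oX_r}\big].
$$
Here $k_0=c-\eta/\alpha$, $a=0$ and $\Upsilon_0(\md y)=\eta\me^{-\alpha y}\md y$. If $X$ is spectrally negative, for instance the same portfolio after reinsurance, then Theorem~\ref{T:fixed} gives
$$
\p_x(\kappa_r<\infty)=\me^{-Rx}\,\frac{\eta\,\e[\me^{-\alpha\oX_r}]}{\alpha c-\eta+\eta\,\e[\me^{-\alpha\oX_r}]} .
$$

\subsection{Brownian regimes with different volatilities}

Let $X$ and $Y$ be Brownian motions with drifts $c_X,c_Y$ and volatilities $\sigma_X,\sigma_Y>0$. If $c_Y>0$, then $k_0=c_Y$, $a=\sigma_Y^2/2$ and $\Upsilon_0=0$. Also $W'=2(1-c_XW)/\sigma_X^2$ on $(0,\infty)$. For $x\ge0$ we obtain
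$$
\p_x(\kappa_r<\infty)=\me^{-2c_Yx/\sigma_Y^2}\,\frac{\sigma_Y^2\,\e[(-X_r)_+]}{\sigma_Y^2\,\e[(-X_r)_+]+\sigma_X^2c_Yr}.
$$
If both drifts vanish, \eqref{E:cum} reduces to $\p_0(A_t\le r)=\frac2\pi\arctan\big(\frac{\sigma_X}{\sigma_Y}\sqrt{r/(t-r)}\big)$, the law found in \cite{KW}.

\subsection{Stable regimes with different indices}

Let $X$ and $Y$ be symmetric stable with indices $\alpha,\beta\in(0,2]$. The pair is neither repelling nor sticky. Hence the martingale problem for the stable-like operator whose index jumps from $\alpha$ to $\beta$ at the origin is well posed from every starting point, and
$$
\p_0(A_t>r)=\p\big(r^{1/\alpha}\,\oX_1<(t-r)^{1/\beta}\,\overline Y_1\big).
$$
If $\alpha<\beta$, then $A_t/t$ tends in probability to $1$ as $t\to0$ and to $0$ as $t\to\infty$.

\section{Proofs}

\subsection{Intermediate results}

The first lemma is deterministic. Let $f,g:[0,\infty)\to\reals$ be c\`adl\`ag with running suprema $F,G$, and put $F(0-)=G(0-)=-\infty$. A \emph{tie} is a level $\ell$ such that both $\{F=\ell\}$ and $\{G=\ell\}$ have positive length. A point $(r,s)\in[0,\infty)^2$ is \emph{balanced} if
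$$
F(r-)\le G(s)\quad\text{and}\quad G(s-)\le F(r).
$$

\begin{lemma}\label{L:det}
Suppose that there is no tie.
\begin{enumerate}
\item[(a)] For each $t\ge0$ there is exactly one balanced point $(A_t,B_t)$ with $A_t+B_t=t$. These points form a pair of clocks, and $A_t=\mathrm{Leb}\{r\in[0,t]:F(r)<G(t-r)\}$.
\item[(b)] The function $U=f(A)-g(B)$ satisfies \textup{(S3)}.
\item[(c)] If $(A',B')$ is a pair of clocks on $[0,n]$ such that $U'=f(A')-g(B')$ satisfies \textup{(S3)} there, then $(A',B')=(A,B)$ on $[0,n]$.
\item[(d)] For $0\le r<t$, we have $A_t>r$ if and only if $F(r)<G((t-r)-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $(r,s)$ and $(r',s')$ are balanced, with $r<r'$ and $s>s'$. Then
$$
F(r'-)\le G(s')\le G(s-)\le F(r)\le F(r'-).
$$
So $F$ on $[r,r')$ and $G$ on $[s',s)$ equal the same constant, which is a tie. Hence any two balanced points are ordered coordinatewise. This gives uniqueness and monotonicity.

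For existence, note that $\{r\in[0,t]:F(r)<G(t-r)\}$ is an initial segment of $[0,t]$. Let $r_0$ be its length. If $r_0>0$, letting $r\uparrow r_0$ gives $F(r_0-)\le G(t-r_0)$. If $r_0<t$, letting $r\downarrow r_0$ gives $G((t-r_0)-)\le F(r_0)$. Thus $(r_0,t-r_0)$ is balanced.

(b) If $U_t>0$, then $g(B_t)<F(A_t)$. By right-continuity, $g\le F(A_t)$ on $[B_t,B_t+\epsilon]$ for small $\epsilon$. Since also $G(B_t-)\le F(A_t)$, the point $(A_t,B_t+\epsilon)$ is balanced, and so $A_{t+\epsilon}=A_t$. The Lipschitz function $A$ therefore has right derivative $0$ on $\{U>0\}$. The argument for $B$ is symmetric.

(c) Fix $t\le n$. The image under $A'$ of the measure $\md A'$ on $[0,t]$ is Lebesgue measure on $[0,A'_t]$, and $\md A'$ is carried by $\{U'\le0\}$. So almost every $r<A'_t$ equals $A'_u$ for some $u\le t$ with $U'_u\le0$. For such $r$,
$$
f(r)\le g(B'_u)\le G(B'_t).
$$
By right-continuity this holds for all $r<A'_t$, that is, $F(A'_t-)\le G(B'_t)$. By symmetry $(A'_t,B'_t)$ is balanced, and (a) applies.

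(d) We have $A_t>r$ if and only if $F(r')<G(t-r')$ for some $r'\in(r,t]$. As $r'\downarrow r$, the left side decreases to $F(r)$ and the right side increases to $G((t-r)-)$.
\end{proof}

We will apply the lemma to
\begin{equation}\label{E:fg}
f=x+X,\qquad g=-Y,\qquad F=x+\oX,\qquad G=-\uY .
\end{equation}

\begin{lemma}\label{L:tie}
Under \eqref{N}, the paths \eqref{E:fg} almost surely have no tie.
\end{lemma}

\begin{proof}
As $X$ is not compound Poisson, its potential measures have no atoms \cite[Proposition I.15]{Ber}. Hence \eqref{E:WH} has no atoms. If this measure is infinite, the law of $\oX_{\ee_1}$ has no atoms \cite[Theorem 27.4]{Sato}. If it is finite, the law is compound Poisson with atomless jumps, so its only atom is at $0$. An atom at $0$ is present exactly when $0$ is irregular for $(0,\infty)$.

The analogous statements hold for $\uY_{\ee_1'}$, with an independent exponential time $\ee_1'$. Under \eqref{N}, it follows that $\p(x+\oX_{\ee_1}+\uY_{\ee_1'}=0)=0$. So $\{(r,s):F(r)=G(s)\}$ almost surely has zero area. A tie would put a rectangle in this set.
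\end{proof}

The next lemma is a L\'evy version of Knight's theorem on orthogonal martingales. The proof follows the exponential martingale argument of \cite{CY}; see also \cite[Chapter 6]{EK}.

\begin{lemma}\label{L:Knight}
Assume \textup{(S1)} and \textup{(S2)}, and fix $n>0$. On an extension of the probability space there are independent L\'evy processes $X,Y$, with exponents $\Psi_X,\Psi_Y$, such that $J_t=X_{A_t}$ and $K_t=Y_{B_t}$ for $t\le n$.
\end{lemma}

\begin{proof}
After time $n$, redefine $A$ and $B$ so that both grow at unit speed. Continue $J$ and $K$ with the increments of two new independent L\'evy processes with exponents $\Psi_X$ and $\Psi_Y$. Property (S2) is preserved. The stopping times
$$
\alpha_r=\inf\{t:A_t>r\},\qquad \beta_s=\inf\{t:B_t>s\}
$$
are bounded. Put $X_r=J_{\alpha_r}$ and $Y_s=K_{\beta_s}$.

Fix $t$. The clock $A$ is constant between $t$ and the bounded stopping time $\alpha_{A_t}$. Optional stopping in (S2) with $\zeta=0$ gives $\e[\exp(\mi\xi(X_{A_t}-J_t))]=1$ for all $\xi$. Hence $J_t=X_{A_t}$ almost surely, and this holds for all $t$ at once by right-continuity. Likewise $K=Y_B$.

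Now take $0=r_0<\dots<r_j$ and $0=s_0<\dots<s_l$, and real numbers $\xi_1,\dots,\xi_j,\zeta_1,\dots,\zeta_l$. Let $\xi(t)=\xi_i$ on $(\alpha_{r_{i-1}},\alpha_{r_i}]$ and $\zeta(t)=\zeta_i$ on $(\beta_{s_{i-1}},\beta_{s_i}]$, and let both vanish elsewhere. Arrange the stopping times $\alpha_{r_i},\beta_{s_i}$ in increasing order. Between two consecutive ones, $(\xi(t),\zeta(t))$ is constant, has finitely many possible values, and is known at the left endpoint. Optional stopping in (S2), applied on each interval in turn, gives
$$
\e\Big[\exp\Big(\mi\!\int\xi\,\md J+\mi\!\int\zeta\,\md K+\int\Psi_X(\xi)\,\md A+\int\Psi_Y(\zeta)\,\md B\Big)\Big]=1 .
$$
The first two integrals are $\sum\xi_i(X_{r_i}-X_{r_{i-1}})$ and $\sum\zeta_i(Y_{s_i}-Y_{s_{i-1}})$. The last two are the constants $\sum(r_i-r_{i-1})\Psi_X(\xi_i)$ and $\sum(s_i-s_{i-1})\Psi_Y(\zeta_i)$. This identifies the joint law of $X$ and $Y$.
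\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Assume \eqref{N}. Lemmas~\ref{L:det} and~\ref{L:tie} show that \eqref{E:A} is the only pair of clocks for which \eqref{E:U} satisfies (S3).

Next we check (S1) and (S2) for $J=X_A$ and $K=Y_B$. Let $\mathcal G_{r,s}$ be the completed $\sigma$-field generated by $X$ on $[0,r]$ and $Y$ on $[0,s]$. The event $\{A_t\le r,B_t\le s\}$ is empty if $r+s<t$. Otherwise it belongs to $\mathcal G_{r,s}$, by Lemma~\ref{L:det}(d) and its counterpart for $B$. Therefore
$$
\mathcal F_t=\big\{\Gamma:\ \Gamma\cap\{A_t\le r,B_t\le s\}\in\mathcal G_{r,s}\text{ for all }r,s\big\}
$$
is a filtration to which $A$, $J$ and $K$ are adapted.

Put $M_{r,s}=\exp(\mi\xi X_r+\mi\zeta Y_s+r\Psi_X(\xi)+s\Psi_Y(\zeta))$. For an integer $n$ and $r,s\le n$, we have $M_{r,s}=\e[M_{n,n}\mid\mathcal G_{r,s}]$. Let $t\le n$ and $\Gamma\in\mathcal F_t$. Round $A_t$ and $B_t$ up to multiples $A^j$ and $B^j$ of $2^{-j}$. Since $\Gamma\cap\{A^j=r,B^j=s\}\in\mathcal G_{r,s}$, summing over $(r,s)$ gives
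$$
\e[M_{n,n};\Gamma]=\e[M_{A^j,B^j};\Gamma].
$$
Letting $j\to\infty$, right-continuity and bounded convergence give $M_{A_t,B_t}=\e[M_{n,n}\mid\mathcal F_t]$. This is (S2).

Now take any switching process started at $x$. By Lemma~\ref{L:Knight}, it has the form \eqref{E:U} on $[0,n]$ for independent $X$ and $Y$. By Lemmas~\ref{L:tie} and~\ref{L:det}(c), its clocks are given by \eqref{E:A} on $[0,n]$. As $n$ is arbitrary, (i) follows.

For (ii), let $x=0$ and let the pair be repelling. Run $X$ alone until $\inf\{t:X_t>0\}$, which is positive. If this time is finite, then $X>0$ at that time, by irregularity and the strong Markov property. Continue from there with the process of part (i), built from new copies of $X$ and $Y$. This gives a switching process that is nonpositive for small $t$. Running $Y$ first, until $\nu_0$, gives one that is nonnegative for small $t$. Neither stays at $0$ on an initial interval, since $X$ and $Y$ are not compound Poisson. So their laws differ. \qed

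\subsection{Proof of Theorem~\ref{T:cum}}

By Lemma~\ref{L:det}(d), $A_t>r$ if and only if $x+\oX_r+Y_s<0$ for some $s<t-r$. This means $t>r+\nu_{x+\oX_r}$, which gives the formula for $\rho_r$. At time $\rho_r$ the clocks read $r$ and $\nu_{x+\oX_r}$, so \eqref{E:U} gives $U_{\rho_r}$. Formula \eqref{E:cum} follows because $Y$ is almost surely continuous at the fixed time $t-r$. \qed

\subsection{Proof of Theorem~\ref{T:fixed}}

We first take $x=0$. Put $S_u=\tau_{H_u}$, and call a maximal open time interval on which $U<0$ a \emph{red spell}.

\emph{Step 1: the red spells are the intervals $(S_{u-}+T_u,\,S_u+T_u)$ with $S_u>S_{u-}$.}

The function $F=\oX$ is continuous. If $S_u<\infty$, then $F(S_u)=H_u=G(T_u)$. So $(S_u,T_u)$ is balanced, and
\begin{equation}\label{E:zero}
A_{S_u+T_u}=S_u,\qquad U_{S_u+T_u}=X_{S_u}+Y_{T_u}=0 .
\end{equation}

Let $S_{u-}<v<S_u$. Then $G(T_u-)=H_{u-}\le F(v)\le H_u=G(T_u)$. So $(v,T_u)$ is balanced, and $U_{v+T_u}=X_v-H_u\le0$. Almost surely this inequality is strict for all such $u$ and $v$, for the following reasons.
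\begin{itemize}
\item If $H$ jumps at $u$, then $H_u$ is one of countably many levels determined by $Y$. By the strong Markov property and the regularity of $0$ for $(0,\infty)$, $X$ exceeds each of them as soon as it reaches it.
\item If $H$ does not jump at $u$, then $F=H_u$ on $(S_{u-},S_u)$. For the same reason, $X$ cannot touch its supremum inside an interval on which the supremum is constant.
\end{itemize}

Conversely, by (S3), $A$ maps a red spell isometrically onto an open interval $I$, and takes the values in $I$ at no other times. By \eqref{E:zero}, $I$ contains no point $S_u$. If $H$ is killed, with last value $\ell=-\uY_\infty$, then $A_\infty\le\tau_\ell$ by Theorem~\ref{T:cum}. Moreover $\tau_\ell=\sup_uS_u$, since $\tau$ is almost surely continuous at the independent level $\ell$. In all cases, therefore, $I$ lies in one jump interval of $S$. This proves Step 1.

\emph{Step 2: proof of \eqref{E:C}.}

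The process $(T,S)$ is obtained by subordinating $\tau$ to $H$. It is thus a bivariate subordinator with killing rate $k_0$, drift $(a',aW(0))$ and L\'evy measure
$$
\int_y\widehat\Pi(\md t,\md y)\,\p(\tau_y\in\md s)+a\,\delta_0(\md t)\,m(\md s),
$$
where $s=\infty$ is allowed. For $p\in\{0,q\}$, put
\begin{align*}
\gamma_p&=pW(0)+\int_{(0,\infty]}\big(1-\me^{-ps}\ind_{\{s\le r\}}\big)m(\md s),\\
\lambda_p&=k_q+a\gamma_p+\int_0^\infty(1-h_p(y))\Upsilon_q(\md y).
\end{align*}
By \eqref{E:h}, the equality $h_p(0)=1$, and Lemma~\ref{L:app} in the Appendix when $a>0$,
\begin{equation}\label{E:lambda}
\lambda_p=\me^{-pr}\int\Theta_{p,q}\,\md\mu_r>0 .
\end{equation}

Let $E_u$ be the event that, up to time $u$, the process $(T,S)$ is not killed and $S$ has no jump larger than $r$. The exponential formula and \eqref{E:ladder} give
$$
\e\big[\me^{-q(T_u+S_u)};E_u\big]=\me^{-\lambda_qu}.
$$
The integral of $\me^{-qt}\ind_{\{s>r\}}$ against the L\'evy measure of $(T,S)$ is $\lambda_0-k_q$. By Step 1, $\kappa_r=S_{u-}+T_u+r$, where $u$ is the time of the first jump of $S$ larger than $r$. The compensation formula yields
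$$
\e_0\big[\me^{-q(\kappa_r-r)};\kappa_r<\infty\big]=(\lambda_0-k_q)\int_0^\infty\me^{-\lambda_qu}\,\md u=\frac{\lambda_0-k_q}{\lambda_q}.
$$
With \eqref{E:lambda}, this is \eqref{E:C}.

\emph{Step 3: general $x$.}

The points $(0,s)$ with $s\le\nu_x$ are balanced. If $\nu_x<\infty$, so are the points $(v,\nu_x)$ with $v\le\tau_{D_x}$. Hence $U$ is nonnegative before $\nu_x$, then negative for a time $\tau_{D_x}$, and equal to $0$ at time $\nu_x+\tau_{D_x}$.

The increments of $X$ after $\tau_{D_x}$ and of $Y$ after $\nu_x$ are independent copies of $X$ and $Y$, independent of the past. By Lemma~\ref{L:det}(c), the surplus then restarts with law $\p_0$. Thus
$$
\e_x\big[\me^{-q\kappa_r};\kappa_r<\infty\big]=\e\Big[\me^{-q\nu_x}\big(\me^{-qr}(1-h_0(D_x))+C_q\,h_q(D_x)\big);\nu_x<\infty\Big].
$$
Inserting \eqref{E:h} gives \eqref{E:LT}. For $q=0$, we have $1-C_0=k_0/\int\Theta\,\md\mu_r$, and so
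$$
\p_x(\kappa_r=\infty)=k_0V(x)+\frac{k_0}{\int\Theta\,\md\mu_r}\int_0^\infty\e\big[W(z-D_x);\nu_x<\infty\big]\mu_r(\md z).
$$
By \eqref{E:w}, this is \eqref{E:fixed}. \qed

\subsection{Proof of Theorem~\ref{T:WH}}

Split $\md t=\md A_t+\md B_t$. In the first part, make the change of variable $t=\rho_r$ and use \eqref{E:rho}. Put $Z=x+\oX_{\ee_p}$. For every bounded Borel function $\phi$, the Wiener--Hopf factorization gives
\begin{equation}\label{E:dA}
\e_x\int_0^\infty\me^{-pA_t-qB_t}\phi(U_t)\,\md A_t=\frac1p\,\e\big[\me^{-q\nu_Z}\phi(I-D_Z);\nu_Z<\infty\big],
\end{equation}
where $I$ is distributed as $\underline X_{\ee_p}$ and is independent of $(Z,Y)$.

For fixed $z$, the events $\{z+\uY_{\ee_q}<0\}$ and $\{\nu_z<\ee_q\}$ agree almost surely. The strong Markov property at $\nu_z$ gives
$$
\e\big[\me^{\mi\xi(z+\uY_{\ee_q})};z+\uY_{\ee_q}<0\big]=\e\big[\me^{-q\nu_z-\mi\xi D_z};\nu_z<\infty\big]\,\varphi^Y_-(\xi).
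$$
The function $\varphi^Y_-$ has no zeros, by infinite divisibility. Taking $\phi(y)=\me^{\mi\xi y}$ in \eqref{E:dA} now gives the first term of the formula. The second follows by applying this to $-U$, whose regimes are $-Y$ below zero and $-X$ above zero. \qed

\subsection{Proof of Corollary~\ref{C:SDE}}

Solutions of either problem are switching processes, so uniqueness follows from Theorem~\ref{T:main}. They also satisfy
\begin{equation}\label{E:nz}
\int_0^\infty\ind_{\{U_t=0\}}\,\md A_t=0 .
\end{equation}

Take $\phi=\ind_{\{0\}}$ in \eqref{E:dA}. Since $I\le0\le D_Z$, property \eqref{E:nz} fails with positive probability if and only if
$$
\p(I=0)>0\quad\text{and}\quad\p(\nu_Z<\infty,D_Z=0)>0 .
$$
The first condition says that $0$ is irregular for $(-\infty,0)$ for $X$. When it holds, $0$ is regular for $(0,\infty)$, so $Z$ has no atoms and $\p(Z>0)>0$. The second condition then says that $a>0$. Thus \eqref{E:nz} fails exactly for sticky pairs, and for these neither problem has a solution.

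Suppose that the pair is not sticky. Then (S3) and \eqref{E:nz} give $A_t=\int_0^t\ind_{\{U_s<0\}}\md s$. By (S2) with $\zeta=\xi$, the process $U$ solves the martingale problem \eqref{E:MP}.

To solve \eqref{E:SDE}, let $L'$ and $L''$ be independent copies of the prescribed two-dimensional driving process. Build \eqref{E:U} from the first coordinate of $L'$ and the second coordinate of $L''$. The proof of (S2) applies unchanged with vector frequencies. It shows that $L_t=L'_{A_t}+L''_{B_t}$ is a L\'evy process with the prescribed law, relative to a filtration to which $U$ is adapted. The semimartingales $\int\ind_{\{U_{s-}\ge0\}}\md L'_{A_s}$ and $\int\ind_{\{U_{s-}<0\}}\md L''_{B_s}$ have null characteristics, so they vanish. Hence $U$ solves \eqref{E:SDE} driven by $L$. \qed

\appendix
\section{An identity for scale functions}

\begin{lemma}\label{L:app}
Let $X$ be spectrally negative with non-monotone paths, and with unbounded variation or a L\'evy measure without atoms. For $p\ge0$ and $r>0$,
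$$
pW(0)+\int_{(0,\infty]}\big(1-\me^{-ps}\ind_{\{s\le r\}}\big)m(\md s)=\me^{-pr}\int_0^\infty W^{(p)\prime}(z)\,\mu_r(\md z).
$$
\end{lemma}

\begin{proof}
Take Laplace transforms in $r$, with parameter $\lambda>0$. The left side gives $\Phi(p+\lambda)/\lambda-W(0)$. Kendall's identity \cite[Corollary VII.3]{Ber} reads $\int_0^\infty\me^{-\theta r}\mu_r(\md z)\,\md r=\me^{-\Phi(\theta)z}\md z$. So the right side gives
$$
\int_0^\infty\me^{-\Phi(p+\lambda)z}\,W^{(p)\prime}(z)\,\md z=\frac{\Phi(p+\lambda)}{\lambda}-W(0).
$$
The identity therefore holds for almost every $r$. Its left side is right-continuous in $r$, so it remains to show that its right side is continuous.

The function $\omega(z)=\me^{-\Phi(p)z}W^{(p)}(z)$ is $C^1$ and log-concave on $(0,\infty)$. It is also the renewal function of a subordinator, hence subadditive; see \cite[Chapter 8]{Kyp}. Thus
$$
\frac z2\,\frac{\omega'(z)}{\omega(z)}\le\log\frac{\omega(z)}{\omega(z/2)}\le\log2 ,
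$$
which gives $zW^{(p)\prime}(z)\le(\Phi(p)z+2\log2)W^{(p)}(z)$. So $z\mapsto zW^{(p)\prime}(z)\ind_{\{z>0\}}$ is continuous away from $0$, locally bounded, and of at most exponential growth. Under our assumption, $\p(X_r=0)=0$ for $r>0$. Since $X$ is continuous in probability and has all positive exponential moments, locally uniformly in $r$, the continuity follows.
\end{proof}

\end{document}
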